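\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Rigidity of the universal area product and sharp central charge bounds for Kiselev black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static Kiselev black hole surrounded by dust or radiation has a mass-independent product of horizon areas, and equal left and right central charges. We determine how far both properties extend, for any finite mixture of Kiselev fluids, with charge and rotation. In the static case we find all mixtures with a universal product, and all those whose two areas obey any mass-independent polynomial relation. In the rotating case we treat every analytic metric of Newman--Janis form whose horizon function is affine in the mass. We prove that the product is universal only for the horizon data of Kerr--Newman and Kerr--Sen. This excludes every rotating Kiselev fluid other than dust and radiation, as well as the standard rotating regular black holes. Finally, we express $c_L-c_R$ as an integral of the matter density between the horizons. If each fluid obeys the strong and dominant energy conditions, then $2/3<c_R/c_L\le1$ for every mass, charge and spin, and both constants are optimal.
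\end{abstract}
\maketitle

\section{Introduction}

The Kiselev metric \cite{Kiselev} describes a black hole in an anisotropic fluid with averaged equation of state $\omega$ \cite{VisserK}. It is widely used to study how surrounding matter changes black hole thermodynamics. One sensitive probe is the product of the outer and inner horizon areas. In Einstein--Maxwell theory it equals $(8\pi J)^2+(4\pi q^2)^2$ and does not involve the mass \cite{AH}. Similar formulas hold in supergravity \cite{CGP}, and they are read as a sign of a dual conformal field theory (CFT) \cite{CL,GHSS}. When the first law holds on both horizons, mass independence is equivalent to equality of the left and right central charges \cite{CLZ}.

For static Kiselev black holes, thermodynamic products with $\omega=1/3,0,-2/3$ were computed in Ref.~\cite{MJP}. Sadeghi, Pourhassan, Rostami and Nekouee \cite{SPRN} obtained a universal area product and $c_L=c_R$ for radiation and dust. Their result is our starting point. Horizon products of rotating Kiselev black holes were examined in Refs.~\cite{Xu,KNQ}, and the extremal Kerr/CFT correspondence in Ref.~\cite{Sakti}.

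General results have been limited. Ref.~\cite{Visser} constructed mass-independent relations for static metrics given by Laurent polynomials. Ref.~\cite{ZG} gave a criterion, for such metrics, for the product over all complex roots. Ref.~\cite{CGLP} showed that a universal product implies an inversion symmetry of the mass formula. For the two physical horizons, new families are still tested one at a time \cite{SB,Tello}. Golchin \cite{Golchin} surveyed many regular black holes and concluded that no rule seems to decide which of them are universal.

Our main result, Theorem~\ref{rot}, gives such a rule for rotating black holes whose metric contains three arbitrary analytic functions. It is a converse to the known product formulas, and we know of no earlier classification of this kind. Theorem~\ref{stat} settles the static Kiselev problem for arbitrary real equations of state. Theorems~\ref{anom} and \ref{bound} replace the equality $c_L=c_R$ of Ref.~\cite{SPRN} by an exact formula and a sharp two-sided bound.

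Section~\ref{II} fixes the thermodynamic definitions. Section~\ref{III} treats static mixtures, rotation and the central charges, and then returns to radiation and dust. Section~\ref{IV} concludes.

\section{Black hole thermodynamics}\label{II}

We set $G=\hbar=c=k_B=1$ and use the line element produced by the Newman--Janis procedure \cite{GG,Azreg},
\begin{equation}\label{metric}
ds^2=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\theta^2-\frac{\sin^2\theta}{\Sigma}\left[(s+a^2)d\phi-a\,dt\right]^2,
\end{equation}
with
\begin{equation}\label{Delta}
\Sigma=s(r)+a^2\cos^2\theta,\qquad \Delta=g(r)-2Mh(r)+a^2,\qquad J=aM.
\end{equation}
The functions $s,g,h$ are real analytic on an interval $I$, with $s>0$ and $h'>0$. They may contain charges and couplings, which are held fixed, but they do not depend on $M$ or $a$.

The horizons $r_-<r_+$ are simple zeros of $\Delta$ in $I$, with $\Delta<0$ between them. Their entropies and temperatures are
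\begin{equation}\label{ST}
S_\pm=\frac{A_\pm}{4}=\pi\left[s(r_\pm)+a^2\right],\qquad T_\pm=\frac{\Delta'(r_\pm)}{4S_\pm},
\end{equation}
so that $T_-<0$. In the static case we call $A_+A_-$ \emph{universal} if it is constant on some interval of masses. In the rotating case we call it universal if it is independent of $M$ at fixed $J$ on some nonempty open set of $(M,a)$.

The two CFT sectors are defined as in Refs.~\cite{CL,CLZ}, with the labels of Ref.~\cite{SPRN}:
\begin{equation}\label{sectors}
S_{R,L}=\frac{S_+\pm S_-}{2},\qquad \frac1{T_{R,L}}=\frac1{T_+}\pm\frac1{T_-},\qquad S_{R,L}=\frac{\pi^2}{3}c_{R,L}T_{R,L}.
\end{equation}
Ref.~\cite{CLZ} interchanges the names $L$ and $R$. It also multiplies both temperatures by a common length, which does not affect $c_R/c_L$. From Eqs.~(\ref{ST}) and (\ref{sectors}),
\begin{equation}\label{diff}
c_L-c_R=\frac{3\left[\Delta'(r_+)+\Delta'(r_-)\right]}{4\pi^2|T_+T_-|}.
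\end{equation}

\section{Kiselev black holes and universal relations}\label{III}

A charged black hole in a finite mixture of Kiselev fluids \cite{Kiselev,TSA} has
\begin{equation}\label{kis}
s=r^2,\qquad h=r,\qquad g=r^2+q^2-\sum_i\sigma_i\,r^{1-k_i},\qquad k_i=3\omega_i,
\end{equation}
where the $k_i$ are distinct real numbers. A dust term ($k=0$) only shifts the mass, and we absorb it into $M$. In the static metric each fluid has
\begin{equation}\label{rho}
\rho_i=-\frac{k_i\sigma_i}{8\pi r^{k_i+3}},\qquad p_{r,i}=-\rho_i,\qquad p_{t,i}=\frac{1+k_i}{2}\rho_i.
\end{equation}
A fluid that is present obeys the strong and dominant energy conditions exactly when $\rho_i>0$ and $|\omega_i|\le1/3$. For $a\neq0$, the symbol $\rho_i$ and the energy conditions will still refer to Eq.~(\ref{rho}).

\subsection{Static mixtures}

For $a=0$ the horizons solve $2M=H(r)$, where
\begin{equation}
H(r)=r+\frac{q^2}{r}-\sum_i\sigma_ir^{-k_i}=\sum_{k\in{\cal K}}H_kr^k.
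\end{equation}
Here equal powers have been collected, $H_k\neq0$ for $k\in{\cal K}$, and $0\notin{\cal K}$. We put $H_k=0$ for $k\notin{\cal K}$.

\begin{theorem}\label{stat}
Let $M$ range over an interval on which the horizons $r_\pm$ exist.

(a) If $r_+r_-$ equals a constant $R$, then
\begin{equation}\label{dual}
H_{-k}=R^kH_k\quad\text{for all }k.
\end{equation}
Conversely, if Eq.~(\ref{dual}) holds with $R>0$ and $r_\pm$ are the only positive roots, then $r_+r_-=R$.

(b) A nonzero polynomial $F$ with mass-independent coefficients and $F(A_+,A_-)=0$ exists if and only if all $k\in{\cal K}$ are rational or $r_+r_-$ is constant.
\end{theorem}

\noindent\emph{Proof.} (a) If $r_+r_-=R$, then $H(R/r)=H(r)$ on an interval. This is the inversion symmetry of Ref.~\cite{CGLP}. Distinct powers are linearly independent, which gives Eq.~(\ref{dual}). Conversely, Eq.~(\ref{dual}) makes $r\mapsto R/r$ permute the roots. Its fixed point is a critical point of $H$, so it must exchange the two simple roots.

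(b) If all exponents are rational, then $x=r_+$ and $y=r_-$ are algebraic functions of $M$. They are therefore algebraically dependent, as in Ref.~\cite{Visser}. A constant product is itself a relation.

For the converse, suppose that $x,y$ are algebraically dependent and that some $k\in{\cal K}$ is irrational. Then $L=\mathbb C(x,y)$ is the function field of a compact Riemann surface. Each power $x^k$ or $y^l$ has its logarithmic derivative with respect to $x$ in $L$. Put two such functions in the same class if their ratio lies in $L$.

We use a standard fact of differential algebra: a sum of such functions vanishes only if the sum over each class vanishes. To see this, take a shortest vanishing sum of nonzero terms from different classes. Dividing by the first term and differentiating gives a shorter one, a contradiction.

Apply this to $H(x)-H(y)=0$. Powers of $x$ cannot cancel among themselves, so $x^k/y^l\in L$ for some $l$. The residues of its logarithmic differential give
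\[
k\,{\rm ord}_p\,x-l\,{\rm ord}_p\,y\in\mathbb Z\quad\text{at every point }p.
\]
If two of the integer vectors $({\rm ord}_p\,x,{\rm ord}_p\,y)$ were independent, $k$ would be rational. So they are all proportional. Some $x^m/y^n$ with $m,n\neq0$ then has no zeros or poles, and $y=Cx^\lambda$ with $C>0$.

Now $H(x)=H(Cx^\lambda)$ requires $\lambda{\cal K}={\cal K}$, so $\lambda=\pm1$. The value $\lambda=1$ gives $C^k=1$ and hence $x=y$, which is excluded. Thus $xy=C$. \hfill$\square$

\medskip
Equation~(\ref{dual}) pairs each fluid $\omega$ with a partner $-\omega$. For instance, for any $\epsilon>0$, $k>0$ and $q\ne0$,
\begin{equation}\label{pair}
H=r+\frac{q^2}{r}+\epsilon\left(r^k+|q|^{2k}r^{-k}\right)
\end{equation}
is convex in $\ln r$ and has $A_+A_-=16\pi^2q^4$.

By Eq.~(\ref{rho}), the members of a pair with $|k|\ne1$ have densities of opposite sign. Hence, for a single fluid or for a mixture with all $\rho_i\ge0$, only $\omega=0,\pm1/3$ can give a universal product. For a single fluid with irrational $\omega$, the two areas obey no mass-independent polynomial relation at all.

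\subsection{Rotation}

For the metric (\ref{kis}), with $\Omega=a/(r^2+a^2)$, differentiating $\Delta=0$ gives on either horizon
\begin{equation}\label{firstlaw}
T\,dS+\Omega\,dJ=dM+\frac{a\,(g'-2r)}{2(r^2+a^2)}\,da.
\end{equation}
The first law therefore fails in general, and the criterion $T_+S_++T_-S_-=0$ of Refs.~\cite{CLZ,ZG} cannot be used to test universality. We work with the areas directly, in the whole class (\ref{Delta}).

\begin{theorem}\label{rot}
The rotating black hole (\ref{metric}) has a universal area product if and only if one of the following holds on $I$, with constants $\lambda\neq0$, $Q$ and $\mu$:
\begin{equation}\label{two}
{\rm(i)}\quad s=\lambda h^2,\ \ g=s+Q;\qquad\qquad{\rm(ii)}\quad g=s=\lambda h^2+\mu h.
\end{equation}
In these cases $A_+A_-=16\pi^2(4J^2/\lambda+Q^2)$, with $Q=0$ in case (ii).
\end{theorem}

With $h$ as radial coordinate and $\lambda=1$, case (i) gives the functions $s$ and $\Delta$ of Kerr--Newman with squared charge $Q$ (of either sign). Case (ii) gives those of Kerr--Sen \cite{Sen}. Their product formulas are known \cite{AH,CGP}, so the new statement is that there are no other cases. The first two steps of the proof are in the spirit of the Lie--Wirtinger converse of Abel's theorem, although we do not use that result.

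\medskip
\noindent\emph{Proof.} Use $X=h(r)$ as coordinate, and let primes denote $d/dX$ throughout the proof. Put
\[
u=2M,\qquad b=a^2,\qquad K=bu^2=4J^2.
\]
The horizons $X_1,X_2$ are intersections of the graph of $g$ with the line $uX-b$. In particular $g$ is not an affine function of $X$. Writing $g_j=g(X_j)$ and $s_j=s(X_j)$, we have
\begin{equation}\label{chord}
u=\frac{g_1-g_2}{X_1-X_2},\qquad b=uX_1-g_1=uX_2-g_2.
\end{equation}
So $(X_1,X_2)$ are local coordinates on the parameter space. The area product is $16\pi^2P$, where $P=(s_1+b)(s_2+b)$.

\emph{Sufficiency.} In case (i), $s_j+b=uX_j-Q$, $X_1+X_2=u/\lambda$ and $X_1X_2=(b+Q)/\lambda$. Hence $P=K/\lambda+Q^2$. In case (ii), $s_j+b=uX_j$ and $X_1X_2=b/\lambda$. Hence $P=K/\lambda$.

\emph{Necessity.} The vector field $V=u\partial_u-2b\partial_b$ is tangent to the curves of constant $K$, so universality means $VP=0$. The horizon equation gives $VX=(uX+2b)/(g'-u)$. Therefore $V\ln(s+b)=N/D$, where
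\begin{align}
N&=s'(3uX-2g)-2(uX-g)(g'-u),\nonumber\\
D&=(g'-u)(s+uX-g).\label{ND}
\end{align}
Both are quadratic in $u$, with leading coefficients $2X$ and $-X$. Universality says that
\begin{equation}\label{main}
\frac{N_1}{D_1}+\frac{N_2}{D_2}=0
\end{equation}
for $(X_1,X_2)$ in some open rectangle, with $u$ given by Eq.~(\ref{chord}).

\emph{Step 1: $g$ and $s$ are rational functions of $X$.}
Let $Z\subset\mathbb C^5$ be the Zariski closure of the arc $z=(X,g,g',s,s')$. By analyticity, $Z$ is irreducible and every subarc is Zariski dense in it. Regard the five entries of $z$ as independent coordinates. Then
\[
E(z_1,z_2)=(X_1-X_2)^4(N_1D_2+N_2D_1)
\]
is a polynomial. It vanishes on a product of two subarcs, hence on $Z\times Z$.

At $X_1=X_2$ only the $u^4$ term survives, and
\[
E=-4X_1^2(g_1-g_2)^4.
\]
So two points of $Z$ with the same $X\neq0$ have the same $g$. The image of $Z$ in the $(X,g)$ plane is thus dense in an irreducible algebraic curve with one point over a generic $X$. Such a curve is the graph of a rational function. Therefore $g$ is rational, and the coordinate $g'$ on $Z$ is its derivative.

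Next take $z,\tilde z\in Z$ over the same generic $X$. They have the same $g$ and $g'$. Pair each of them with a point $z_2$ of the arc. For fixed $z_2$ with $X_2\ne0$, $D_2$ vanishes for at most two slopes, so $D_2\neq0$ for generic $X$. As $z_2$ moves slightly, the slope $u$ takes infinitely many values. The equations $E(z,z_2)=E(\tilde z,z_2)=0$ then give
\[
N(z,u)D(\tilde z,u)=N(\tilde z,u)D(z,u)\quad\text{identically in }u.
\]
At $u=2g/(3X)$ we have $N=\frac23g(g'-u)$ and $D=(g'-u)(s-g/3)$. Moreover $g(g'-u)\neq0$ for generic $X$, because a nonzero rational function cannot solve $3Xg'=2g$. Hence $z$ and $\tilde z$ have the same $s$, and $s$ is rational too.

\emph{Step 2: the graph of $g$ is a conic.}
Equation~(\ref{main}) is now an identity of rational functions. It holds for any two intersection points of the graph with a generic complex line. If there were three such points, the three pairwise equations would force $N/D$ to vanish identically. This is impossible, since $N/D\to-2$ as $u\to\infty$.

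So for generic $u$ the rational function $g-uX$ has degree two, and it has a pole at infinity. There are two possibilities:
\begin{align}
{\rm(P)}\quad &g=\alpha X^2+\beta X+\gamma, &&\alpha\neq0,\nonumber\\
{\rm(H)}\quad &g=\beta X+\gamma+\frac{\nu}{X-X_0}, &&\nu\neq0.\nonumber
\end{align}
Put $X=t$ in case (P) and $X=X_0+1/t$ in case (H). Equation~(\ref{chord}) becomes
\begin{align}
{\rm(P)}\quad &u=\alpha(t_1+t_2)+\beta, && b=\alpha t_1t_2-\gamma,\nonumber\\
{\rm(H)}\quad &u=\beta-\nu t_1t_2, && b=-\gamma-\nu(t_1+t_2+X_0t_1t_2).\nonumber
\end{align}
In both cases $K$ is a polynomial in $t_1,t_2$, and $b$ has degree one in each variable.

\emph{Step 3: the zeros of $P$.}
The factor $s_1+b$ vanishes on a curve $t_2=\tau(t_1)$, with $\tau$ rational. We claim that $s_2+b$ is finite at a generic point of this curve. This is clear if $\tau$ is not constant. If $\tau$ is constant, then $s(t)=-b(t,\tau)$ is a polynomial in $t$, so $s(\tau)$ is finite.

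Thus $P=(t_2-\tau)^nU$, where $n\ge1$ and $U$ is generically finite and nonzero on the curve. Universality means $dP\wedge dK=0$. Dividing by $(t_2-\tau)^{n-1}$ gives $d(t_2-\tau)\wedge dK=0$ on the curve, so $K$ is constant along it. On the curve $b=-s_1$ and $u=(g_1-s_1)/X_1$. Since $s>0$ on $I$, we obtain
\begin{equation}\label{cubic}
s\,(g-s)^2=C^2X^2
\end{equation}
with a real constant $C$.

\emph{Step 4: the two solutions.}
Suppose $C\neq0$. The rational function $v=CX/(g-s)$ satisfies
\[
s=v^2,\qquad g=v^2+\frac{CX}{v}.
\]
It is not constant, because $g$ is not affine. So it has a pole on the Riemann sphere. There $X/v$ is finite, and $g$ has a pole of twice the order. This rules out (H), where all poles are simple. In case (P) it forces $v$ to be a polynomial of degree one. Then $CX/v=g-v^2$ is a polynomial, so $v\propto X$ and $g-s$ is constant. This is case (i).

Suppose $C=0$. Then $g=s$, so $s_j+b=uX_j$ and $P=u^2X_1X_2$. Vieta's formula gives
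\[
{\rm(P)}\quad P=\frac{K+\gamma u^2}{\alpha},\qquad\qquad{\rm(H)}\quad P=\frac{(\nu-X_0\gamma)u^2-X_0K}{\beta-u}.
\]
In case (H) the numerator is nonzero and even in $u$ at fixed $K$, while the denominator is not even. So $P$ depends on $u$, a contradiction. In case (P), $P$ is independent of $u$ only if $\gamma=0$. This is case (ii). \hfill$\square$

\begin{corollary}\label{cor}
(a) A rotating Kiselev black hole has a universal area product if and only if it contains no fluid other than dust and radiation.

(b) If $s=r^2$ on $r>0$ and $h=o(r^2)$ as $r\to0$, then the product is not universal, whatever $g$ is.
\end{corollary}

\noindent\emph{Proof.} For (a), inserting $s=r^2$ and $h=r$ in Eq.~(\ref{two}) gives $g=r^2+Q$. For (b), both cases of Eq.~(\ref{two}) would give $r^2=o(r^2)$. \hfill$\square$

\medskip
Part (a) shows that rotation destroys the universality of the static pairs (\ref{pair}) with $k\neq1$, and also that of $\omega=-1/3$. This conclusion does not depend on the normalization of $J$. Indeed, using $J=a(\lambda_0M+\mu_0)$ with constants $\lambda_0>0$ and $\mu_0$ amounts to rescaling $h$ and adding a multiple of $r$ to $g$.

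Part (b) covers the rotating Bardeen and Hayward metrics \cite{BM}, for which
\[
h=\frac{r^4}{(r^2+\ell^2)^{3/2}}\qquad\text{and}\qquad h=\frac{r^4}{r^3+\ell^3}.
\]
It also covers the Minkowski-core metric with $h=re^{-\ell/r}$. In each case any charge or Kiselev mixture may be added to $g$.

Ref.~\cite{Golchin} found the Minkowski-core metric to be universal at first order in $\ell$, and Theorem~\ref{rot} explains why. For $g=s=r^2$ and $h/r\to1$ at infinity, the only universal profiles are
\begin{equation}
h=\sqrt{r^2+\ell^2}-\ell.
\end{equation}
These agree with $re^{-\ell/r}$ through order $\ell^2$, but not at order $\ell^3$.

\subsection{Central charges}

We return to the Kiselev metric (\ref{kis}), with arbitrary $a$ and $q$.

\begin{theorem}\label{anom}
For every Kiselev mixture,
\begin{equation}\label{anomaly}
c_L-c_R=\frac{6}{\pi|T_+T_-|(r_+-r_-)}\sum_i(1-9\omega_i^2)\int_{r_-}^{r_+}(r_+-r)(r-r_-)\,r\rho_i\,dr.
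\end{equation}
The equality $c_L=c_R$ holds on an open set of $(M,a)$ if and only if every fluid present has $\omega_i\in\{0,\pm1/3\}$.
\end{theorem}

\noindent\emph{Proof.} Two integrations by parts, as in the error formula for the trapezoidal rule, give
\begin{equation}\label{peano}
(r_+-r_-)\left[\Delta'(r_+)+\Delta'(r_-)\right]=\int_{r_-}^{r_+}(r_+-r)(r-r_-)\,g'''\,dr.
\end{equation}
By Eqs.~(\ref{kis}) and (\ref{rho}), $g'''=8\pi r\sum_i(1-k_i^2)\rho_i$. Equation~(\ref{anomaly}) now follows from Eq.~(\ref{diff}).

If $c_L=c_R$ on an open set, then by Eq.~(\ref{chord}) the integral (\ref{peano}) vanishes on an open set of $(r_+,r_-)$. Applying $\partial_{r_+}^2\partial_{r_-}$ gives $g'''(r_+)=0$. Linear independence of the powers completes the proof. \hfill$\square$

\medskip
For a single fluid of positive density, $c_L-c_R$ thus has the sign of $1-9\omega^2$, for every mass, charge and spin. In particular, quintessence gives $c_R>c_L$. The rotating black hole with $\omega=-1/3$ has $c_L=c_R$ but a mass-dependent area product. So the two properties, which are equivalent in the static case, separate under rotation. This is possible because of the last term in Eq.~(\ref{firstlaw}).

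The energy conditions also limit the size of the difference.

\begin{theorem}\label{bound}
Suppose that every fluid present has $\rho_i>0$ and $|\omega_i|\le1/3$. Suppose that at least one has $0<|\omega_i|<1/3$, and let $\omega_*$ be the smallest $\omega_i$ with this property. Then, whenever the two horizons exist,
\begin{equation}\label{window}
\frac{5+3\omega_*}{6}<\frac{c_R}{c_L}<1.
\end{equation}
Both bounds are optimal, even if $M>0$ is required.
\end{theorem}

\noindent\emph{Proof.} \emph{Step 1: an exact formula for the ratio.}
Write $r_\pm=r_0e^{\pm d}$ and
\[
\Delta/r=r-2M+\sum_jB_jr^{-k_j}.
\]
The sum runs over the fluids ($B_j=-\sigma_j$), the charge ($B=q^2$, $k=1$) and the spin ($B=a^2$, $k=1$). Define the weights
\begin{equation}\label{weights}
p_j=\frac{B_j\sinh k_jd}{r_0^{1+k_j}\sinh d}.
\end{equation}
They are nonnegative by Eq.~(\ref{rho}). The difference of the two horizon equations is $\sum_jp_j=1$. Denote the weight of the spin by $p=a^2/r_0^2$, so that $0\le p<1$.

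Differentiation gives $\Delta'(r_\pm)=r_0\sinh d\,(\delta\pm w)$, where
\[
\delta=\sum_jp_j\delta_{k_j},\qquad\delta_k=\coth d-k\coth kd,\qquad w=\sum_jp_j(1+k_j)>0.
\]
Put $\varepsilon=\delta/w$, $\xi=\cosh2d$ and $\eta=\sinh2d$. Then
\[
t\equiv\frac{S_+-S_-}{S_++S_-}=\frac{\eta}{\xi+p},\qquad\frac1{T_\pm}\propto\pm\frac{1\pm t}{1\pm\varepsilon}.
\]
Equation~(\ref{sectors}) gives $c_R/c_L=(t-\varepsilon)/[t(1-\varepsilon t)]$, that is,
\begin{equation}\label{ratio}
1-\frac{c_R}{c_L}=\frac{\varepsilon\,(1+2p\xi+p^2)}{\eta\,(\xi+p-\varepsilon\eta)}.
\end{equation}

\emph{Step 2: bounds on $\varepsilon$.}
The expansion $z\coth z=1+\sum_{n\ge1}2z^2/(z^2+n^2\pi^2)$ gives
\[
\delta_k=\sum_{n\ge1}\frac{2n^2\pi^2(1-k^2)\,d}{(d^2+n^2\pi^2)(k^2d^2+n^2\pi^2)}.
\]
So $\delta_{\pm1}=0$, and $0<\delta_k\le(1-k^2)d/3$ for $|k|<1$. Also, $z\ge\tanh z$ implies
\[
(z\coth z)'=\coth z-\frac{z}{\sinh^2z}\le\tanh z.
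\]
Integrating from $|k|d$ to $d$ gives $\delta_k\le(1-|k|)\tanh d$.

With $k_*=3\omega_*$, every term therefore satisfies
\[
\delta_{k_j}\le(1+k_j)\,m,\qquad m=\min\{(1-k_*)d/3,\ \tanh d\}.
\]
The spin contributes nothing to $\delta$ and contributes $2p$ to $w$. Since $w\le2$,
\begin{equation}\label{eps}
0<\varepsilon\le m\,\frac{w-2p}{w}\le(1-p)\,m.
\end{equation}

\emph{Step 3: the inequality.}
Since $\eta\tanh d=\xi-1$, Eq.~(\ref{eps}) gives $\xi+p-\varepsilon\eta\ge1+p\xi$. Hence
\begin{equation}\label{G}
0<1-\frac{c_R}{c_L}\le\frac{1-k_*}{6}\,\frac{2d}{\eta}\,\Gamma,\qquad\Gamma=\frac{(1-p)(1+2p\xi+p^2)}{1+p\xi}.
\end{equation}
It remains to show that $\Gamma<\eta/(2d)$. We have
\[
\Gamma-1=\frac{p(\xi-1)-p^2(2\xi-1)-p^3}{1+p\xi}\le\frac{(\xi-1)\,p(1-2p)}{1+p\xi}\le\frac{\xi-1}{\xi+8}.
\]
The last step uses $p(1-2p)(\xi+8)\le p\xi+8p(1-2p)\le p\xi+1$. With $z=2d$, it is therefore enough to prove
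\[
z\,(2\cosh z+7)<\tfrac12\sinh2z+8\sinh z.
\]
Both sides have linear term $9z$. For $n\ge1$, the coefficients of $z^{2n+1}/(2n+1)!$ are $4n+2$ on the left and $4^n+8$ on the right. The right one is larger, which proves Eq.~(\ref{window}).

\emph{Step 4: optimality.}
Any $r_0>0$, $d>0$ and nonnegative weights with sum one and $w>0$ define a metric through Eq.~(\ref{weights}). The function $\Delta/r$ is convex in $r$, so $r_\pm$ are its only positive zeros. The mass is
\[
2M=r_0\sinh d\sum_jp_j(\coth d+\coth k_jd).
\]
Moving the weight onto the charge gives $c_R/c_L\to1$, with $M>0$.

For the lower bound take $a=q=0$ and the single fluid $k_*$. As $d\to0$ we have $\varepsilon=(1-k_*)d/3+O(d^3)$, and Eq.~(\ref{ratio}) gives $c_R/c_L\to(5+k_*)/6$. For $k_*<0$ this example has $M<0$. In that case give a small weight $\zeta$ to a second fluid with $k=\zeta^2$. As $\zeta\to0$ at fixed $d$, the mass becomes positive while the change in $c_R/c_L$ tends to zero. \hfill$\square$

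\medskip
Together, Theorems~\ref{anom} and \ref{bound} show that all Kiselev mixtures whose components obey the strong and dominant energy conditions satisfy
\begin{equation}\label{universal}
\frac23<\frac{c_R}{c_L}\le1.
\end{equation}
The constant $2/3$ is approached near extremality as $\omega_*\to-1/3$.

\subsection{Radiation and dust}

For radiation and dust together, put $Q=q^2-\sigma_r$ and restore the dust parameter by writing $\tilde M=M+\sigma_d/2$, so that $J=a\tilde M$. Then $S_R=\pi(2\tilde M^2-Q)$ and $T_R=1/(8\pi\tilde M)$ for every spin. Hence
\begin{equation}
S_+S_-=\pi^2(4J^2+Q^2),\qquad c_L=c_R=24\tilde M(2\tilde M^2-Q).
\end{equation}
At $a=0$ this reproduces both area products and the radiation central charge of Ref.~\cite{SPRN}. The dust temperatures in that paper carry an extra factor $q^2$, which cancels in $c_R/c_L$.

The method of Ref.~\cite{CXZ} turns a universal product into the dimensionless central charge
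\[
c^J=\frac{3}{2\pi^2}\,\frac{\partial(S_+S_-)}{\partial J}=12J.
\]
By Corollary~\ref{cor}, radiation and dust are the only Kiselev fluids to which this construction applies.

\section{Conclusion}\label{IV}

We have determined when a Kiselev black hole has a universal area product. In the static case the mixture must be symmetric under $\omega\to-\omega$, in the sense of Eq.~(\ref{dual}). With rotation only dust and radiation survive. The latter is a special case of a rigidity theorem: in the class (\ref{Delta}), a universal product forces the horizon data of Kerr--Newman or Kerr--Sen. For general fluids, the difference of the central charges is the matter integral (\ref{anomaly}). Under the strong and dominant energy conditions their ratio obeys the sharp bound (\ref{universal}).

The central charges here are those defined by the horizon thermodynamics in Eq.~(\ref{sectors}), and we have not constructed a dual CFT. Theorem~\ref{rot} concerns four-dimensional metrics of the form (\ref{metric}) with $\Delta$ affine in the mass. It does not cover nonlinear dependence on the mass or the Kerr--(anti-)de Sitter form of the metric. Extending the classification to these cases and to higher dimensions is left for future work.

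\end{document}
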